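\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hcA}{\hat{\mathcal{A}}}
\newcommand{\hcF}{\hat{\mathcal{F}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Cohomology and normal forms of Dubrovin--Novikov brackets]{Poisson cohomology and normal forms of multicomponent multidimensional Dubrovin--Novikov brackets}
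\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the Poisson cohomology of every nondegenerate Dubrovin--Novikov bracket, with any number of dependent and independent variables, by an explicit complex that is finite dimensional in each degree. We deduce that every dispersive deformation is Miura equivalent to a bracket that is affine in the fields. If the characteristic polynomial has no repeated linear factor, we obtain dimension formulas and classify the deformations: they are direct sums of a constant bracket and of scalar brackets of Moyal type. This includes the scalar case in all dimensions.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

A Poisson bracket of Dubrovin--Novikov (DN) type~\cite{dn83,dn84}, with fields $u^1,\dots,u^N$ depending on $x^1,\dots,x^D$, is given by a Hamiltonian operator
\begin{equation}\label{DN}
\sum_{\alpha=1}^D\left(g^{ij\alpha}(u)\,\pa_{x^\alpha}+b^{ij\alpha}_k(u)\,u^k_{x^\alpha}\right).
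\end{equation}
We work near a point $u_0$ and call $\det\left(\sum_\alpha g^\alpha(u_0)\lambda_\alpha\right)$ the \emph{characteristic polynomial}. The bracket is \emph{nondegenerate} if this polynomial is not identically zero. We call it \emph{weakly nonsingular} if, in addition, the polynomial has no repeated linear factor over $\C$. The second class contains all nondegenerate scalar brackets and the nonsingular brackets of Mokhov~\cite{m08}. A nondegenerate bracket is affine in $u$ in suitable coordinates, but for $D>1$ it cannot always be made constant~\cite{dn84,m88,m08}.

The dispersive deformations of~\eqref{DN}, taken up to Miura transformations, are controlled by its Poisson cohomology. For $D=1$ Getzler~\cite{g02} computed this cohomology for all $N$, together with its Lie bracket. In that case all dispersive deformations are trivial; see also~\cite{dms05,dz01}.

For $D>1$ the known results concern mostly $N=1$. Carlet, Casati and Shadrin~\cite{ccs17} identified the scalar cohomology with two copies of a quotient of an exterior algebra. Casati~\cite{c26} recently gave a closed formula for its dimensions for all $D$. Normal forms of scalar deformations were found for $D=2$ in~\cite{ccs18}, and they have constant coefficients. With several components, some groups of standard degree at most three were computed for $N=D=2$ in~\cite{c15,c18}.

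Our main result, Theorem~\ref{main}, extends the theorem of~\cite{ccs17} to all nondegenerate brackets, constant or not, for all $N$ and $D$. It also retains the Schouten bracket, which allows us to pass from infinitesimal to full deformations. We obtain the following consequences.
\begin{itemize}
\item Every deformation of a nondegenerate bracket is equivalent to one that is affine in the fields (Theorem~\ref{linear}).
\item For weakly nonsingular brackets there are formulas for the dimensions of the cohomology groups (Theorem~\ref{dims}), and the deformations can be classified (Theorem~\ref{normal}).
\item In the scalar case the only nonconstant normal forms come from Moyal brackets. They occur exactly when $D\geq3$ (Corollary~\ref{scalar}).
\item For $N=D=2$ we find the whole cohomology of every nondegenerate bracket. For the Lie--Poisson bracket of vector fields in the plane it has total dimension five (Section~\ref{two}).
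\end{itemize}
Degenerate brackets are not treated. When there is a repeated linear factor, Theorems~\ref{main} and~\ref{linear} apply, but we evaluate the cohomology only for $N=D=2$ and do not give a general list of normal forms.

The method is to regard the whole bracket as a perturbation of its part along one independent variable. For that part we use the exact sequence of~\cite{ccs17} and the splitting operator $\cB$ of~\cite{ccs18}. The resulting Lie algebra is a multidimensional version of Getzler's.

In Section~\ref{prelim} we fix the formalism. Section~\ref{cohom} contains the computation of the cohomology and Section~\ref{defo} the classification of deformations. Section~\ref{two} is devoted to $N=D=2$.

\section{Variational calculus and symbols}\label{prelim}

Throughout, $D\geq2$, $n=D-1$, $y=x^D$ and $\pa_\alpha=\pa_{x^\alpha}$. Repeated Latin indices $i,j,k$ are summed.

\subsection{The $\theta$ formalism}
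We follow~\cite[\S2]{ccs17}. Let $U\subset\R^N$ be a ball, let $\xi_1,\dots,\xi_D$ be the standard basis of $\Z_{\geq0}^D$, and let $Z_D$ be the set of multi-indices with last entry zero. The algebra $\hcA$ is generated over $C^\infty(U)$ by even variables $u^{i,S}=\pa^Su^i$, $S\neq0$, and odd variables $\theta_i^S=\pa^S\theta_i$. An upper index $p$ denotes the degree in $\theta$. A lower index $d$ denotes the standard degree, that is, the number of derivatives. Infinite sums in $d$ are allowed. We also use the \emph{$y$-degree}, which counts only derivatives in $y$. Put
\[
\hcF_n=\hcA\Big/\sum_{\alpha\leq n}\pa_\alpha\hcA,\qquad \hcF=\hcF_n/\pa_y\hcF_n .
\]
By~\cite[\S2.6]{ccs17}, where $N$ is arbitrary, there is an exact sequence
\begin{equation}\label{ses}
0\to\hcF_n/\R\xrightarrow{\ \pa_y\ }\hcF_n\to\hcF\to0 .
\end{equation}
The Schouten bracket of $P\in\hcF^p$ and $Q\in\hcF^q$ is
\[
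[P,Q]=\int\left(\frac{\delta P}{\delta\theta_i}\frac{\delta Q}{\delta u^i}+(-1)^p\frac{\delta P}{\delta u^i}\frac{\delta Q}{\delta\theta_i}\right)=(-1)^{pq}[Q,P].
\]
A skew-adjoint operator $\mathcal P$ corresponds to $P=\frac12\int\theta_i\mathcal P^{ij}\theta_j$, and it is Hamiltonian if and only if $[P,P]=0$. For a DN bracket $P\in\hcF^2_1$ we write $H^p_d(P)$ for the cohomology of $d_P=[P,\cdot\,]$ at $\hcF^p_d$.

A \emph{deformation} of $P$ is a bivector $Q=P+Q_2+Q_3+\cdots$ with $Q_d\in\hcF^2_d$ and $[Q,Q]=0$. The dispersion parameter is recovered by multiplying $Q_d$ by $\epsilon^{d-1}$. Two deformations are \emph{equivalent} if they are related by a Miura transformation of the second kind, that is, by $e^{\ad_X}$ with $X\in\hcF^1_{\geq1}$.

\subsection{Flat coordinates}
Let $P$ be nondegenerate. After a linear change of the independent variables, $g^D(u_0)$ is invertible. The summand $\alpha=D$ of~\eqref{DN} is itself a one-dimensional DN bracket~\cite[\S2]{m08}. By~\cite{dn83}, in suitable coordinates near $u_0$ it equals
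\[
P_\eta=\frac12\int\eta^{ij}\theta_i\,\pa_y\theta_j
\]
with $\eta=(\eta^{ij})$ constant, symmetric and invertible. From now on $U$ is a ball centred at $u_0=0$ in these coordinates. Thus $P-P_\eta$ has $y$-degree zero.

On $V=\R^N$ we use the form $\langle v,w\rangle=\eta_{ij}v^iw^j$ given by $\eta^{-1}$, and we extend it bilinearly to $\C^N$.

\subsection{Functionals of $\theta$}
Let $\Theta$ be the exterior algebra over $\R$ on the $\theta_i^S$ with $S\in Z_D$. Set
\[
\fh=\Theta\Big/\sum_{\alpha\leq n}\pa_\alpha\Theta,\qquad
\{F,G\}=\int\eta_{ij}\frac{\delta F}{\delta\theta_i}\frac{\delta G}{\delta\theta_j}\quad(F,G\in\fh).
\]
Each $\fh^p_d$ is finite dimensional. The spaces $\fh^0=\R$ and $\fh^1=\R^N$ lie in degree zero. As in~\cite{ccs18}, define
\[
\cB=\sum_{S\in Z_D}\eta_{ij}u^{i,S}\frac{\pa}{\pa\theta_j^S}.
\]
It commutes with $\pa_1,\dots,\pa_n$, so it induces maps $\fh^{p+1}_d\to\hcF^p_d$.

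An element of $\Theta^p$ can be written uniquely as $\frac1{p!}T^{i_1\dots i_p}(z_1,\dots,z_p)\theta_{i_1}\cdots\theta_{i_p}$. Here $z_r$ acts as $\pa=(\pa_1,\dots,\pa_n)$ on the $r$-th factor, and the \emph{symbol} $T$ is a $V^{\otimes p}$-valued polynomial, alternating under simultaneous permutations of variables and tensor factors. Total derivatives multiply $T$ by the components of $\sum_r z_r$. Hence $\fh^p$ is the space of alternating symbols on the subspace $\sum_rz_r=0$.

For $p\geq1$ the graded $\R[\pa]$-module $\Theta^p$ is a direct summand of a free module, so it is free. Therefore $h^p_N(t)=\sum_d\dim\fh^p_d\,t^d$ is given by $h^0_N=1$ and
\begin{equation}\label{hp}
h^p_N(t)=(1-t)^n\,[x^p]\prod_{s\geq0}(1+xt^s)^{N\binom{s+n-1}{n-1}},\qquad p\geq1,
\end{equation}
where $[x^p]$ extracts the coefficient of $x^p$. Note that $h_1^3(t)=O(t^2)$.

For a matrix series $C(z)$ define $C^*$ by $\langle C(z)v,w\rangle=\langle v,C^*(-z)w\rangle$. To $\omega=\frac12\int\theta_iW^{ij}(\pa)\theta_j\in\fh^2$, with $W(-z)^T=-W(z)$, we attach the \emph{matrix} $A(z)=W(z)^T\eta^{-1}$. This identifies $\fh^2$ with $\{A:A^*=-A\}$. The map $\{\omega,\cdot\,\}$ is induced by the derivation $\theta_k\mapsto\eta_{ki}W^{ij}(\pa)\theta_j$. On symbols it is
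\begin{equation}\label{Ahat}
\hat A=\sum_{r=1}^p1\otimes\dots\otimes A(z_r)\otimes\dots\otimes1 .
\end{equation}
On $\fh^2$ this is the commutator with $A$.

\section{The Poisson cohomology in the multicomponent case}\label{cohom}

\subsection{Main result}
Let $\fL\subset\hcF$ be the subspace with $\fL^p_d=\fh^p_d+\cB\fh^{p+1}_d$ for $p\geq0$.

\begin{theorem}\label{main}
Let $P$ be a nondegenerate DN bracket, with $N$ and $D$ arbitrary.
\begin{enumerate}
\item The map $(F,G)\mapsto F+\cB G$ is an isomorphism $\fh^p_d\oplus\fh^{p+1}_d\to\fL^p_d$. The space $\fL$ commutes with $P_\eta$, and
\begin{equation}\label{brackets}
[F,G]=0,\qquad[F,\cB G]=\{F,G\},\qquad[\cB F,\cB G]=-\cB\{F,G\}.
\end{equation}
\item We have $P=P_\eta+\omega_1+\cB\chi_1$ with $\omega_1\in\fh^2_1$ and $\chi_1\in\fh^3_1$.
\item The inclusion $\fL\subset\hcF$ is a quasi-isomorphism of differential graded Lie algebras for $d_P$.
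\end{enumerate}
In particular $H^p_d(P)$ is the cohomology of the finite dimensional complex
\[
\fh^{p-1}_{d-1}\oplus\fh^{p}_{d-1}\to\fh^p_d\oplus\fh^{p+1}_d\to\fh^{p+1}_{d+1}\oplus\fh^{p+2}_{d+1},
\]
with differential $(F,G)\mapsto\left(\{\chi_1,F\}+\{\omega_1,G\},\,-\{\chi_1,G\}\right)$.
\end{theorem}

Part (2) is a form of the linearity theorem of~\cite{dn84,m88}. For $N=1$ we have $\chi_1=0$, and $\{\omega_1,\cdot\,\}$ is a total derivative. The differential then vanishes, and we recover the main theorem of~\cite{ccs17}.

Let $A_1(z)$ be the matrix of $\omega_1$. Up to a constant factor, the characteristic polynomial is $\det(\mu+A_1(z))$ with $\lambda=(z,\mu)$. Its linear factors correspond to the set $\Lambda$ of complex linear forms $\ell(z)$ that are eigenvalues of $A_1(z)$. For $\ell\in\Lambda$ let $k_\ell$ be the least degree of a polynomial eigenvector. Finally, let $K^p(t)$ be the Hilbert series of the kernel of $\hat A_1$ on $\fh^p$. Thus $K^0=1$, $K^1=N$, and $K^2$ counts the polynomial matrices $C=-C^*$ that commute with $A_1$.

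\begin{theorem}\label{dims}
If $\chi_1=0$, then
\begin{equation}\label{poincare}
\sum_d\dim H^p_d(P)\,t^d=(1-t)\,h^p_N(t)+t\,K^p(t)+K^{p+1}(t).
\end{equation}
If $P$ is weakly nonsingular, then $\chi_1=0$ and
\begin{equation}\label{Kp}
K^p(t)=h^p_1(t)\sum_{\ell\in\Lambda}t^{pk_\ell}\qquad\text{for all }p\geq3 .
\end{equation}
\end{theorem}

For nonsingular brackets the vanishing of $\chi_1$ is due to Mokhov~\cite{m08}. For $N=1$ a closed dimension formula is the subject of~\cite{c26}, and we claim no novelty in that case.

\begin{corollary}\label{generic}
Suppose that $N\geq2$ and that $\C[z,\mu]/\det(\mu-A_1(z))$ is an integrally closed domain. Then $K^p=0$ for $p\geq3$, and $K^2$ is the odd part of $(1-t^N)/(1-t)^D$.
\end{corollary}

\begin{proof}
The characteristic polynomial is irreducible, so $\Lambda$ is empty. For the same reason the commutant of $A_1$ over $\C(z)$ is the field $\C(z)[A_1]$. A polynomial matrix in this field is integral over $\C[z]$, by the Cayley--Hamilton theorem. It therefore lies in $\C[z][A_1]$, which is free over $\C[z]$ on $1,A_1,\dots,A_1^{N-1}$. On the part of degree $d$ of this ring, $*$ acts as $(-1)^d$.
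\end{proof}

\begin{remark}
For $D\geq3$ the hypothesis holds for generic constant symmetric matrices $g^\alpha$. Indeed, the singular locus of the determinant has codimension three among symmetric matrices, so Bertini's theorem and Serre's criterion apply. For example, take $N=2$, $D=3$ and a smooth characteristic conic. Then $\dim H^2_d=2d+3$ for odd $d$, and $H^2_d=0$ for even $d\geq2$.
\end{remark}

\subsection{Cohomology in a special case}
The differential $d_\eta=[P_\eta,\cdot\,]$ raises the $y$-degree by one. It is induced by
\[
\Delta=\sum_S\eta^{ij}\theta_j^{S+\xi_D}\frac{\pa}{\pa u^{i,S}} .
\]

\begin{proposition}\label{special}
The map $(F,G)\mapsto F+\cB G$ induces an isomorphism $\fh^p_d\oplus\fh^{p+1}_d\to H^p_d(P_\eta)$. Consequently $\fL$ is the space of all $d_\eta$-cocycles of $y$-degree zero, and $\hcF/\fL$ is $d_\eta$-acyclic.
\end{proposition}

\begin{proof}
Let $\iota=\sum_S\eta_{ij}u^{i,S}\,\pa/\pa\theta_j^{S+\xi_D}$. Let $\rho_s$ be the endomorphism of $\hcA$ that multiplies all the variables $u^{i,S}$ and $\theta_j^{S+\xi_D}$ by $s$, including $S=0$. The usual homotopy $\mathsf h=\int_0^1\rho_s\iota\,ds/s$ satisfies $\Delta\mathsf h+\mathsf h\Delta=1-\rho_0$, and $\rho_0$ is a projection onto $\Theta$. Both $\iota$ and $\rho_s$ commute with $\pa_1,\dots,\pa_n$. So the homotopy descends to $\hcF_n$, and $H(\hcF_n,\Delta)=\fh$.

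For $G\in\Theta$ we have $\Delta\cB G=\pa_yG$. Hence $\pa_y$ induces zero in cohomology, and~\eqref{ses} gives exact sequences
\[
0\to\fh^p_d\to H^p_d(P_\eta)\to\fh^{p+1}_d\to0 .
\]
By the same identity, $\cB G$ is a cocycle in $\hcF$ and the connecting map sends its class to $G$. This proves the first statement. The rest follows because there are no nonzero coboundaries of $y$-degree zero.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{main}]
The first two assertions of (1) follow from Proposition~\ref{special}. Formulas~\eqref{brackets} follow from
\[
\frac{\delta\cB F}{\delta u^i}=\eta_{ij}\frac{\delta F}{\delta\theta_j},\qquad
\frac{\delta\cB F}{\delta\theta_i}=-\cB\frac{\delta F}{\delta\theta_i}
\]
and from the fact that $\cB$ is an odd derivation.

Put $P'=P-P_\eta$. The part of $y$-degree one of $[P,P]=0$ reads $d_\eta P'=0$. Thus $P'\in\fL^2_1$, which is (2). It follows that $d_P$ preserves $\fL$, and~\eqref{brackets} gives the stated formula for it.

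For (3) we show that $\hcF/\fL$ is $d_P$-acyclic. Let $Y$ be a cocycle of fixed standard degree in this quotient, and let $Y_{(m)}$ be its component of highest $y$-degree $m$. Since $[P',\cdot\,]$ preserves the $y$-degree, $d_\eta Y_{(m)}=0$. By Proposition~\ref{special}, $Y_{(m)}=d_\eta X$ with $X$ of $y$-degree $m-1$, where $X=0$ if $m=0$. The cocycle $Y-d_PX$ has components only in $y$-degrees less than $m$. Induction on $m$ shows that $Y$ is exact.
\end{proof}

\subsection{The kernel of $\hat A$}
We state the next lemma for power series, as this will be needed for deformations. Let $\cO=\C[[z]]$, and let $\cO_p=\C[[z_1,\dots,z_{p-1}]]$ with $z_p=-z_1-\dots-z_{p-1}$. Both rings are factorial.

\begin{lemma}\label{kernel}
Let $A=A_1+A_2+\cdots=-A^*$ be a matrix over $\cO$, with $A_k$ homogeneous of degree $k$. Assume that $\det(\mu-A_1(z))$ has no repeated linear factor. Let $\Lambda(A)$ be the set of linear forms that are eigenvalues of $A$.
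\begin{enumerate}
\item Each $\ell\in\Lambda(A)$ is a simple eigenvalue of $A$ and belongs to $\Lambda(A_1)$. It has an eigenvector $v_\ell\in\cO^N$ with coprime entries, unique up to a unit.
\item We have $\langle v_\ell(z),v_{\ell'}(-z)\rangle=0$ for $\ell\neq\ell'$. The even series $q_\ell(z)=\langle v_\ell(z),v_\ell(-z)\rangle$ is nonzero.
\item For $p\geq3$, the kernel of $\hat A$ on $(\C^N)^{\otimes p}\otimes\cO_p$ consists of the sums
\begin{equation}\label{decomp}
T=\sum_{\ell\in\Lambda(A)}f_\ell\;v_\ell(z_1)\otimes\dots\otimes v_\ell(z_p),\qquad f_\ell\in\cO_p .
\end{equation}
The $f_\ell$ are unique, and $T$ is alternating if and only if every $f_\ell$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The lowest homogeneous part of $\det(\mu-A(z))$ is $\det(\mu-A_1(z))$. So any power of $\mu-\ell(z)$ that divides the first also divides the second. The eigenspace has rank one, and we clear denominators and common factors.

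(2) Since $A^*=-A$, the vector $v_\ell(-z)$ is orthogonal to the image of $A(z)-\ell(z)$. Over the fraction field, this image contains $v_{\ell'}(z)$ for $\ell'\neq\ell$. It is also a complement to $v_\ell(z)$, because $\ell$ is simple. As the form is nondegenerate, $q_\ell\neq0$.

(3) Clearly~\eqref{decomp} lies in the kernel. For the converse, let $\mathbb K$ be the fraction field of $\cO_p$. The derivatives $\nabla_{r\alpha}=\pa/\pa z_{r,\alpha}$, $r<p$, extend uniquely to commuting derivations of $\overline{\mathbb K}$, with common kernel $\C$. The eigenvalues of $\hat A$ are the sums $\mu_1+\dots+\mu_p$, where $\mu_r\in\overline{\mathbb K}$ is an eigenvalue of $A(z_r)$. Suppose that such a sum is zero.

Since $\mu_r$ is algebraic over $\C[[z_r]]$, it is killed by every constant vector field that kills $z_r$. Therefore
\[
\ell_\alpha:=\nabla_{r\alpha}\mu_r=-\nabla_{r\alpha}\mu_p
\]
does not depend on $r<p$. Given $s<p$, choose $r<p$ different from $s$, which is possible as $p\geq3$. Then $\nabla_{s\beta}\ell_\alpha=\nabla_{r\alpha}\nabla_{s\beta}\mu_r=0$. So the $\ell_\alpha$ are the coefficients of a linear form $\ell$, and $\mu_r-\ell(z_r)$ is constant for every $r$. These constants vanish because $A(0)=0$. Hence $\ell\in\Lambda(A)$.

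By (1), the tensors $v_\ell(z_1)\otimes\dots\otimes v_\ell(z_p)$ now form a basis of the kernel over $\mathbb K$. So any $T$ in the kernel has the form~\eqref{decomp} with unique $f_\ell\in\mathbb K$.

It remains to exclude poles. Put $\delta_\ell=\prod_{\ell'\neq\ell}(\ell-\ell')$, and apply $\prod_{\ell'\neq\ell}(A(z_r)-\ell'(z_r))$ to the $r$-th tensor factor of $T$. We find that $\delta_\ell(z_r)f_\ell\,v_\ell(z_1)\otimes\dots\otimes v_\ell(z_p)$ has entries in $\cO_p$.

The entries of each $v_\ell(z_s)$ remain coprime in $\cO_p$. To see this, complete $z_s$ to a system of coordinates and set the other coordinates to zero in a common factor. Thus the tensor product is nonzero modulo every prime element, and $\delta_\ell(z_r)f_\ell\in\cO_p$. Since $\delta_\ell(z_1)$ and $\delta_\ell(z_2)$ are coprime, $f_\ell\in\cO_p$. The assertion on alternation follows from uniqueness.
\end{proof}

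\begin{proof}[Proof of Theorem~\ref{dims}]
If $\chi_1=0$, Theorem~\ref{main} gives
\[
H^p_d(P)\cong\operatorname{Coker}\left(\hat A_1:\fh^p_{d-1}\to\fh^p_d\right)\oplus\operatorname{Ker}\left(\hat A_1:\fh^{p+1}_d\to\fh^{p+1}_{d+1}\right),
\]
and~\eqref{poincare} follows.

Let $P$ be weakly nonsingular and apply Lemma~\ref{kernel} to $A=A_1$. We may take $v_\ell$ homogeneous of degree $k_\ell$. Its entries are coprime in $\cO$, since the lowest part of a common factor would divide them all. Alternating scalar symbols are counted by $h^p_1$, so we get~\eqref{Kp}. Finally, $[P,P]=0$ and~\eqref{brackets} give $\hat A_1\chi_1=0$. As $K^3(t)=O(t^2)$, this forces $\chi_1=0$.
\end{proof}

\section{Classification of the deformations}\label{defo}

\subsection{Main results}
Let $\cG$ be the group of real matrix series $S(z)$ with $S(0)=1$ and $S^*S=1$. It acts on symbols by $S(z_1)\otimes\dots\otimes S(z_p)$, and hence on the matrices of elements of $\fh^2$ by conjugation.

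\begin{theorem}\label{linear}
Every deformation of a nondegenerate DN bracket $P$ is equivalent to a bivector
\begin{equation}\label{affine}
P_\eta+\omega+\cB\chi,\qquad\omega\in\omega_1+\fh^2_{\geq2},\quad\chi\in\chi_1+\fh^3_{\geq2}.
\end{equation}
Such a bivector is Poisson if and only if $\{\omega,\chi\}=0$ and $\{\chi,\chi\}=0$. Two Poisson bivectors~\eqref{affine} are equivalent if and only if their pairs $(\omega,\chi)$ lie in the same $\cG$-orbit.
\end{theorem}

For a skew form $\pi$ on $\C^n$ and a number $\kappa$, the \emph{Moyal bracket} is
\[
[\varphi,\psi]_{\pi,\kappa}=\Phi_\kappa(\pi(a,b))\,\varphi\,\psi,\qquad
\Phi_\kappa(s)=\sum_{j\geq0}\frac{\kappa^js^{2j+1}}{(2j+1)!},
\]
where $a$ and $b$ act as $\pa$ on $\varphi$ and $\psi$ respectively.

Suppose now that $P$ is weakly nonsingular, and let $\Lambda_0=\{\ell\in\Lambda:k_\ell=0\}$. By Lemma~\ref{kernel} we can fix mutually orthogonal constant eigenvectors $e_\ell$, $\ell\in\Lambda_0$, with $\langle e_\ell,e_\ell\rangle=\varepsilon_\ell=\pm1$ and $e_{\bar\ell}=\bar e_\ell$. The field $w_\ell=\langle e_\ell,u\rangle$ spans a scalar direct summand of $P$, with operator $\varepsilon_\ell(\pa_y+\ell(\pa))$. A pair of conjugate complex fields stands for two real ones. For a subset $I\subset\Lambda_0$ stable under conjugation, let $V_I\subset V$ be the orthogonal complement of the $e_\ell$, $\ell\in I$.

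\begin{theorem}\label{normal}
Every deformation of a weakly nonsingular DN bracket is equivalent, for some such $I$, to the direct sum of the following operators:
\begin{enumerate}
\item for each $\ell\in I$, the scalar operator
\[
\varepsilon_\ell\left(\pa_y+\ell(\pa)\right)+[\,\cdot\,,w_\ell]_{\pi_\ell,\kappa_\ell},
\]
where $\pi_\ell\neq0$, $\pi_{\bar\ell}=\bar\pi_\ell$ and $\kappa_{\bar\ell}=\bar\kappa_\ell$;
\item a skew-adjoint operator $\eta\,\pa_y+W(\pa_1,\dots,\pa_n)$ on $V_I$ with constant coefficients, whose leading term is the restriction of $P$.
\end{enumerate}
All these sums are Poisson. Two of them are equivalent if and only if they have the same $I$, $\pi_\ell$ and $\kappa_\ell$, and their summands \emph{(2)} are related by the group $\cG$ of $V_I$.
\end{theorem}

Since $\pi\neq0$ requires $n\geq2$, the following two statements are immediate.

\begin{corollary}
All deformations of a weakly nonsingular bracket can be brought to constant coefficients if and only if $D=2$ or $\Lambda_0=\emptyset$.
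\end{corollary}

\begin{corollary}\label{scalar}
For $N=1$ and any $D$, every deformation of $\pa_y$ is equivalent to exactly one of the operators
\[
\pa_y+W(\pa_1,\dots,\pa_n),\qquad\pa_y+[\,\cdot\,,u]_{\pi,\kappa}.
\]
Here $W$ is an odd real power series without linear term, $\pi$ is a nonzero real skew form, and $\kappa\in\R$.
\end{corollary}

For $D=2$ this is the theorem of~\cite{ccs18}. In the generic case the constant operators also have a unique normal form.

\begin{corollary}\label{moduli}
Under the hypothesis of Corollary~\ref{generic}, choose complements $\mathcal C_d\cong H^2_d(P)$ to $\hat A_1\fh^2_{d-1}$ in $\fh^2_d$. Every deformation of $P$ is equivalent to exactly one bivector $P+\sum_{d\geq2}\omega_d$ with $\omega_d\in\mathcal C_d$.
\end{corollary}

\begin{proof}
Here $\Lambda=\emptyset$, so we have only to classify the matrices $A=A_1+\cdots$ under $\cG$. Conjugation by $e^C$, with $C=C_k+\cdots$, changes $A$ by $[C_k,A_1]$ plus terms of degree greater than $k+1$. This gives existence, degree by degree.

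Suppose that $A$ and $\tilde A=e^CAe^{-C}$ are both normalized. Then $[C_k,A_1]=0$. By the proof of Corollary~\ref{generic}, $C_k=r(z,A_1)$ for a real homogeneous polynomial $r$ of odd degree. The element $e^{-r(z,A)}$ lies in $\cG$ and commutes with $A$. Multiplying $e^C$ by it on the right increases $k$. Hence $\tilde A-A$ vanishes to every order.
\end{proof}

\subsection{Reduction to affine brackets}
The argument is the usual proof that quasi-isomorphisms preserve deformation problems~\cite{gm88}.

\begin{proof}[Proof of Theorem~\ref{linear}]
Let $Q$ be a deformation with $Q_2,\dots,Q_{d-1}\in\fL$. The equation $[Q,Q]=0$ shows that $d_PQ_d\in\fL$. Since $\hcF/\fL$ is acyclic, there is $X\in\hcF^1_{d-1}$ with $Q_d+d_PX\in\fL$. Applying $e^{\ad_X}$ puts the term of degree $d$ in $\fL$ and leaves the lower terms unchanged. The composition of these transformations converges and gives~\eqref{affine}. By~\eqref{brackets}, the Schouten square of~\eqref{affine} is $2\{\omega,\chi\}-\cB\{\chi,\chi\}$, and it vanishes only if both terms do.

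Next, $\fL^1_{\geq1}=\cB\fh^2_{\geq1}$. If $\sigma\in\fh^2_{\geq1}$ has matrix $C$, then by~\eqref{brackets} the transformation $e^{\ad_{\cB\sigma}}$ fixes $P_\eta$ and acts on $\omega$ and $\chi$ as $e^{-C}$. These elements exhaust $\cG$.

Suppose that $Q$ and $\tilde Q=e^{\ad_X}Q$ both have the form~\eqref{affine}, with $X=X_k+\cdots$. Then $d_PX_k=(\tilde Q-Q)_{k+1}\in\fL$. By acyclicity, $X_k=Y+d_Pf$ with $Y\in\fL^1_k$ and $f\in\hcF^0_{k-1}$. The Hamiltonian vector field $Z=[Q,f]$ preserves $Q$. Hence $e^{-\ad_Y}e^{\ad_X}e^{-\ad_Z}$ sends $Q$ to $e^{-\ad_Y}\tilde Q$, and its generator starts in degree greater than $k$. Iterating and passing to the limit, we find that $Q$ and $\tilde Q$ are related by an element of $\cG$.
\end{proof}

\subsection{A functional equation}
We need the skew-symmetric solutions $f\in\C[[a,b]]$, where $a,b\in\C^n$, of the Jacobi identity
\begin{equation}\label{J}
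f(a,b)f(a+b,c)-f(a,c)f(a+c,b)=f(b,c)f(a,b+c).
\end{equation}
We call $f$ \emph{alternating} if it is alternating in the three variables $a$, $b$, $-a-b$. Write $\delta\phi(a,b)=\phi(a)+\phi(b)-\phi(a+b)$.

Part (1) below is contained in the classification of Lie pseudoalgebras of rank one~\cite{bdk01}. Part (2) is a version of the uniqueness of the Moyal bracket, for which see~\cite{v75,f90}. We include proofs, since we must allow an arbitrary leading term and a degenerate $\pi$.

\begin{lemma}\label{moyal}
\begin{enumerate}
\item A nonzero skew homogeneous polynomial solution of~\eqref{J} has degree at most one in each argument.
\item The nonzero alternating solutions of~\eqref{J} are exactly the series
\[
f=\Phi_\kappa(\pi(a,b))\,e^{\delta\phi(a,b)},
\]
where $\pi\neq0$ is a skew form and $\phi$ is an odd series without linear term. The triple $(\pi,\kappa,\phi)$ is determined by $f$.
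\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $g$ be the component of $f$ of lowest degree in the first argument. The part of~\eqref{J} of that degree in $a$ is
\[
\left(g(a,b)+g(a,c)\right)f(b,c)=f(b,c)\,g(a,b+c).
\]
So $g$ is linear in its second argument. By homogeneity, $g$ is also the component of highest degree in that argument. Skew-symmetry gives the claim.

(2) Put $X=\pi(a,b)$, $Y=\pi(a,c)$, $Z=\pi(b,c)$. The addition formulas for $\sinh$ give
\[
\Phi_\kappa(X)\Phi_\kappa(Y+Z)-\Phi_\kappa(Y)\Phi_\kappa(X-Z)=\Phi_\kappa(Z)\Phi_\kappa(X+Y),
\]
so $\Phi_\kappa(\pi)$ is a solution. Multiplication by $e^{\delta\phi}$ preserves~\eqref{J}, and for odd $\phi$ it preserves alternation. For uniqueness, $\pi$ is the leading term of $f$. The restriction of $f/\pi$ to $b=a$ is $e^{2\phi(a)-\phi(2a)}$, which determines $\phi$, and then $\kappa$ is determined too.

Conversely, let $f$ be a nonzero alternating solution. It has order at least two, because $h^3_1=O(t^2)$. By (1), its leading term is a skew bilinear form $\pi\neq0$. Suppose that $f=\Phi_\kappa(\pi)+h+\cdots$ with $h$ homogeneous of degree $m\geq3$. Then $h$ satisfies
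\begin{multline}\label{L}
X\,h(a+b,c)+(Y+Z)\,h(a,b)-Y\,h(a+c,b)-(X-Z)\,h(a,c)\\
=Z\,h(a,b+c)+(X+Y)\,h(b,c).
\end{multline}
Let $\cZ$ be the space of skew solutions of~\eqref{L} of degree $m$. Let $\cZ_0\subset\cZ$ consist of the $\pi\,\delta\phi$ with $\phi$ homogeneous of degree $m-2$. We claim that
\begin{equation}\label{claim}
\cZ\subset\cZ_0+\C\,\pi^3 .
\end{equation}

Let $h\in\cZ$, and let $h_j$ be its component of degree $j$ in the first argument. The parts of~\eqref{L} of degree $0$ and $1$ in $a$ show successively that $h_0$ and $h_1$ are additive in the second argument. Since $m\geq3$, both vanish. The part of degree $2$ in $a$ is then
\[
\left(\pi(a,b)\,a\cdot\nabla_b+\pi(a,c)\,a\cdot\nabla_c\right)h(b,c)=-\pi(b,c)\,\delta\big(h_2(a,\cdot)\big)(b,c).
\]
Write $\C^n=E'\oplus E''$ with $E''=\operatorname{Ker}\pi$. The maps $b\mapsto\pi(a,b)a$, for $a\in E'$, span $\mathfrak{sp}(E')$. This Lie algebra preserves $\cZ$, and the last identity says that it maps $\cZ$ into $\cZ_0$. By complete reducibility, it suffices to prove~\eqref{claim} for invariant $h$.

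By the first fundamental theorem for the symplectic group, an invariant $h$ is a sum of terms $\pi(a,b)^j\,k(a'',b'')$, where $''$ denotes the component in $E''$. Rescaling $E'$ shows that the term with each $j$ solves~\eqref{L} separately. The functions $X,Y,Z$ and the coordinates of $a'',b'',c''$ are algebraically independent. We now omit the primes.

If $j=0$, the coefficient of $X$ in~\eqref{L} shows that $k$ is additive in its first argument. Being skew, it is bilinear, and so it is zero because $m\geq3$.

If $j\geq1$, setting $Y=0$ gives
\[
XZ^j\left(k(a+b,c)-k(b,c)\right)=X^jZ\left(k(a,b+c)-k(a,b)\right).
\]
For $j\geq2$ both sides vanish, so $k$ is constant. If $k\neq0$, then $j$ is odd by skew-symmetry. The coefficient of $X^2$ in~\eqref{L} gives $YZ^{j-2}=ZY^{j-2}$, so $j=3$.

For $j=1$ the polynomial $k$ is symmetric and of degree $m-2>0$. Differentiating in $c$ at $c=0$ gives $\nabla_bk(a,b)=\tau(a+b)-\tau(b)$, where $\tau(a)=\nabla_ck(a,c)|_{c=0}$. By symmetry and Euler's identity, $(m-2)k=\delta\phi$ with $\phi(a)=-a\cdot\tau(a)$. This proves~\eqref{claim}.

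In our situation $h=\pi\,\delta\phi+\mathrm{const}\cdot\pi^3$ is alternating, so $\delta\phi$ is symmetric in $a$, $b$, $-a-b$. For even $\phi$ this gives $\phi(a)=\phi(a+b)$, that is, $\phi=0$. So we may take $\phi$ odd, and a linear $\phi$ contributes nothing. Multiplying $f$ by $e^{-\delta\phi}$, and changing $\kappa$ if $m=6$, removes $h$. Induction on $m$ completes the proof.
\end{proof}

\subsection{Normal forms}

\begin{proof}[Proof of Theorem~\ref{normal}]
By Theorem~\ref{linear} we may start from~\eqref{affine}. Let $A$ be the matrix of $\omega$. The equation $\{\omega,\chi\}=0$ reads $\hat A\chi=0$. By Lemma~\ref{kernel},
\[
\chi=\sum_{\ell\in I}f_\ell(z_1,z_2)\,v_\ell(z_1)\otimes v_\ell(z_2)\otimes v_\ell(z_3)
\]
with $f_\ell$ nonzero and alternating, for some $I\subset\Lambda(A)$. Since $A$ and $\chi$ are real, we may choose $v_{\bar\ell}=\bar v_\ell$. The normalizations below preserve this property.

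\emph{The Jacobi identity.} Up to a nonzero constant, the symbol of $\{\chi,\chi\}$ is the cyclic sum, over the first three arguments and tensor factors, of
\[
\eta_{jk}\,\chi^{i_1i_2j}(z_1,z_2,-z_1-z_2)\,\chi^{i_3i_4k}(z_3,z_4,-z_3-z_4).
\]
The mixed terms vanish by Lemma~\ref{kernel}(2), and $f_\ell(z_3,z_4)=f_\ell(z_1+z_2,z_3)$ by alternation. The tensors $v_\ell(z_1)\otimes\dots\otimes v_\ell(z_4)$ are independent. So $\{\chi,\chi\}=0$ is equivalent to
\[
\sum_{\text{cyclic in }a,b,c}f_\ell(a,b)\,f_\ell(a+b,c)\,q_\ell(a+b)=0\qquad(\ell\in I).
\]
After multiplication by $q_\ell(a+b+c)$, this says that $f_\ell(a,b)\,q_\ell(a+b)$ solves~\eqref{J}.

\emph{Splitting.} By Lemma~\ref{moyal}(1), this product has order at most two, whereas $f_\ell$ has order at least two. Hence $q_\ell(0)\neq0$, and so $v_\ell(0)\neq0$. The linear part of $Av_\ell=\ell v_\ell$ shows that $v_\ell(0)$ is a constant eigenvector of $A_1$. Thus $I\subset\Lambda_0$.

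Rescale $v_\ell$ so that $v_\ell(0)=e_\ell$, and divide it by the even unit $(q_\ell/\varepsilon_\ell)^{1/2}$. Now $q_\ell=\varepsilon_\ell$, and $f_\ell$ itself solves~\eqref{J}. By Lemma~\ref{moyal}(2), $f_\ell=\Phi_{\kappa_\ell}(\pi_\ell)e^{\delta\phi_\ell}$ with $\phi_\ell$ odd. Replacing $v_\ell$ by $e^{\phi_\ell}v_\ell$ does not change $q_\ell$ and makes $f_\ell=\Phi_{\kappa_\ell}(\pi_\ell)$.

\emph{Straightening the eigenvectors.} Define real matrix series by
\begin{align*}
\Pi(z)w&=w-\sum_{\ell\in I}\varepsilon_\ell\langle w,v_\ell(-z)\rangle\,v_\ell(z),\\
S_0(z)w&=\Pi(z)\Pi(0)w+\sum_{\ell\in I}\varepsilon_\ell\langle w,e_\ell\rangle\,v_\ell(z).
\end{align*}
Then $S_0(0)=1$, $S_0e_\ell=v_\ell$ and $\langle v_\ell(z),S_0(-z)w\rangle=\langle e_\ell,w\rangle$. Consequently $S_0^*S_0$ fixes each $e_\ell$. The series $S=S_0(S_0^*S_0)^{-1/2}$ therefore lies in $\cG$ and sends $e_\ell$ to $v_\ell$. After acting by $S^{-1}$ we have
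\[
\chi=\sum_{\ell\in I}\Phi_{\kappa_\ell}(\pi_\ell)\,e_\ell^{\otimes3},\qquad Ae_\ell=\ell\,e_\ell\quad(\ell\in I).
\]
Since $A^*=-A$, the matrix $A$ also preserves $V_I$. The odd variable conjugate to $w_\ell$ is $\vartheta_\ell=\varepsilon_\ell e_\ell^i\theta_i$, and $\cB\chi=\frac12\sum_\ell\int w_\ell[\vartheta_\ell,\vartheta_\ell]_{\pi_\ell,\kappa_\ell}$. This is the stated normal form. The computations above also show that every such pair $(\omega,\chi)$ satisfies both equations of Theorem~\ref{linear}.

\emph{Uniqueness.} If two normal forms are equivalent, they are related by some $S\in\cG$, by Theorem~\ref{linear}. For $\ell\in I$, the vector $Se_\ell$ is an eigenvector of $SAS^{-1}$ with eigenvalue $\ell$. The uniqueness in Lemma~\ref{kernel} shows that the two sets $I$ agree and that $Se_\ell=s_\ell(z)e_\ell$. Here $s_\ell(0)=1$ and $s_\ell(z)s_\ell(-z)=1$, so $s_\ell=e^\phi$ with $\phi$ odd. By Lemma~\ref{moyal}(2), the pairs $(\pi_\ell,\kappa_\ell)$ agree. Finally, $S$ preserves $V_I$, and its restriction relates the two constant summands. The converse is clear.
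\end{proof}

\section{Explicit computation for two components in the plane}\label{two}

Let $N=D=2$, and denote $\pa_1$ by a prime. We go through all nondegenerate brackets.

\subsection{Constant brackets}
Here $\chi_1=0$ and $A_1=zM$ for a constant matrix $M$. By~\eqref{poincare} it is enough to find $K^p$ for $p\geq2$. If $M$ is scalar, then $K^p=h^p_2$. If $M$ has distinct eigenvalues, then $K^p=2h^p_1$, by Theorem~\ref{dims} for $p\geq3$ and by diagonalizing $M$ for $p=2$.

Suppose that $M$ is a Jordan block. Its scalar part acts trivially on $\fh$. So there is a basis $\beta,\gamma$ of the span of $\theta_1,\theta_2$ in which $\hat A_1$ is induced by the derivation $\beta\mapsto\gamma'$, $\gamma\mapsto0$. Let $E_{-1}=0$ and $E_i=t^{\binom i2}\prod_{s=1}^i(1-t^s)^{-1}$ for $i\geq0$.

\begin{proposition}
For a Jordan block and $p\geq2$ we have $K^p=\nu^p+\nu^{p-1}$, where
\[
\nu^p=(1-t)\sum_{\substack{i+j=p\\0\leq i\leq j}}t^j\left(E_iE_j-E_{i-1}E_{j+1}\right).
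\]
\end{proposition}

\begin{proof}
Let $\tilde\Theta\subset\Theta$ be generated by the pairs $\beta^{(k)},\gamma^{(k+1)}$, $k\geq0$, and put $\tilde\fh=\tilde\Theta/\pa_1\tilde\Theta$. These pairs are doublets for an $\mathfrak{sl}_2$-action that commutes with $\pa_1$ and has $\hat A_1$ as raising operator. The part of $\tilde\fh$ with $i$ factors of type $\beta$ and $j$ of type $\gamma$ has Hilbert series $(1-t)t^jE_iE_j$, if $i+j\geq1$. Counting highest weight vectors shows that $\nu^p$ is the series of $\operatorname{Ker}\hat A_1$ on $\tilde\fh^p$.

For $p\geq2$ the derivation $\pa_1$ is injective on $\tilde\Theta^{p-1}$. So $\pa/\pa\gamma$ gives an exact sequence $0\to\tilde\fh^p\to\fh^p\to\tilde\fh^{p-1}\to0$, compatible with $\hat A_1$. A highest weight vector in $\tilde\fh^{p-1}$ has a highest weight density $G$, and $\gamma G$ lifts it to the kernel of $\hat A_1$. Hence the kernels also form a short exact sequence.
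\end{proof}

\begin{remark}
The hypothesis of Theorem~\ref{normal} cannot be dropped. For a Jordan block, the vector corresponding to $\gamma$ is isotropic. Therefore every $\chi\in\fh^3_{\geq2}$ that involves only $\gamma$ gives a deformation $P+\cB\chi$. By Theorem~\ref{linear} it cannot be made constant if $\chi\neq0$, although $D=2$.
\end{remark}

\subsection{The Lie--Poisson bracket}
Let $\chi_1\neq0$. This is the bracket associated with the vector fields on the two-torus~\cite{m08}. Every nonzero element of $\fh^3_1$ equals $\int\beta\gamma\gamma'$ in some basis $\beta,\gamma$. Then $\{\chi_1,\chi_1\}$ is a nonzero multiple of $\langle\gamma,\gamma\rangle\int\beta\beta'\gamma\gamma'$, and this integral is nonzero. So $\langle\gamma,\gamma\rangle=0$. Keeping the form of $\chi_1$, we can arrange that $\langle\beta,\beta\rangle=0$ and $\langle\beta,\gamma\rangle=1$.

\begin{theorem}
For this bracket the only nonzero cohomology groups are
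\[
H^0_0\cong\R,\qquad H^1_3\cong\R,\qquad H^2_3\cong\R^2,\qquad H^3_3\cong\R .
\]
Every deformation is equivalent to exactly one of the Poisson bivectors
\begin{equation}\label{family}
P+c_1\int\gamma'\gamma''+c_2\,\cB\!\int\gamma\gamma'\gamma'',\qquad c_1,c_2\in\R,
\end{equation}
where the origin of the flat coordinates is chosen so that $\omega_1=0$.
\end{theorem}

\begin{proof}
The map $\{\chi_1,\cdot\,\}$ is induced by the differential $\mathsf Q$ on $\Theta$ that commutes with $\pa_1$ and satisfies
\[
\mathsf Q\gamma=\gamma\gamma',\qquad\mathsf Q\beta=\gamma\beta'+2\gamma'\beta .
\]
We use the standard weight argument of Gelfand--Fuks cohomology; compare~\cite{bkv99}. The anticommutator of $\mathsf Q$ and $\pa/\pa\gamma'$ is the derivation that gives $\gamma^{(k)}$ weight $k-1$ and $\beta^{(k)}$ weight $k+2$. So the cohomology of $\Theta$ lies in weight zero, which is spanned by $1$, $\gamma'$, $\gamma\gamma''$ and $\gamma\gamma'\gamma''$. As $\mathsf Q\gamma'=\gamma\gamma''$, the cohomology has basis $1$, $\gamma\gamma'\gamma''$.

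The anticommutator of $\mathsf Q$ and $\pa/\pa\gamma$ is $\pa_1$. The exact sequence $0\to\Theta/\R\to\Theta\to\fh\to0$ then shows that $H(\fh,\mathsf Q)$ has basis $1$, $\int\gamma'\gamma''$, $\int\gamma\gamma'\gamma''$.

In particular, the cocycle $\omega_1$ equals $\{\chi_1,\rho\}$ for some $\rho\in\fh^1$. By~\eqref{brackets} it is removed by a translation of $u$. Translations preserve $\fL$, so Theorem~\ref{main} still applies even if the new origin lies outside $U$. With $\omega_1=0$ it gives $H^p(P)=H^p(\fh)\oplus H^{p+1}(\fh)$, which is the stated list.

The bivectors~\eqref{family} are Poisson, because the added terms are cocycles and involve only the isotropic generator $\gamma$. Given a deformation, we remove $Q_2$ using $H^2_2=0$ and then normalize $Q_3$. After that, the lowest term of the difference from~\eqref{family} is a cocycle of degree $d\geq4$. It can be removed since $H^2_d=0$, and we iterate.

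If $e^{\ad_X}$ relates two members of the family, then $X_1$ is a cocycle. It is exact because $H^1_1=0$. Composing with a Hamiltonian flow, as in the proof of Theorem~\ref{linear}, we may assume that $X_1=0$. Then the terms of degree three differ by $d_PX_2$, so the constants $c_1,c_2$ agree.
\end{proof}

For distinct eigenvalues, a Jordan block and the Lie--Poisson bracket, our formulas give $H^2_2=0$ and $\dim H^2_3=4$, $5$ and $2$ respectively. These are the low-degree groups studied by direct computation in~\cite{c15,c18}.

\end{document}
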